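\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\uW}{{\underline{W}}}
\newcommand{\uH}{{\underline{H}}}
\newcommand{\bY}{{\overline{Y}}}
\newcommand{\eu}{\mathrm{eu}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sym}{sym}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
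\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Harish-Chandra Bimodules and Translation Functors]{On Harish-Chandra Bimodules and Translation Functors for Rational Cherednik Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an arbitrary complex reflection group $W$ and arbitrary parameters $c,c'$, we classify the simple Harish-Chandra $H_c$-$H_{c'}$-bimodules over the rational Cherednik algebras of $W$. They are indexed by a parabolic subgroup together with a simple finite-dimensional equivariant bimodule, subject to identities between monodromy polynomials in corank 1. The classification was previously known for bimodules of full support and for symmetric groups. We also compute the action of the maximal bimodules of full support on the projective objects of category $\OO$. It follows that every equivalence of categories $\OO$ compatible with the $KZ$ functors comes from a Morita equivalence. In particular, for every finite Coxeter group and every constant $c>0$, the algebras $H_c$ and $H_{c+1}$ are Morita equivalent, even when $c$ is aspherical.
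\end{abstract}

\tableofcontents

\section{Introduction}

Let $W\subset GL(\h)$ be a complex reflection group, and let $H_c$ be the rational Cherednik algebra \cite{EG} attached to a class function $c$ on its reflections. For every $c$, this algebra contains the commutative subalgebras $A=\C[\h]^W$ and $A^*=(S\h)^W$. Following Berest, Etingof and Ginzburg \cite{BEG1,BEG2}, a finitely generated $H_c$-$H_{c'}$-bimodule is called \emph{Harish-Chandra} if the elements of $A$ and of $A^*$ act on it locally nilpotently by commutators. Two-sided ideals and shift bimodules are examples. Tensoring with such a bimodule carries the category $\OO_{c'}$ of \cite{GGOR} to $\OO_c$, much as projective functors act on the BGG category $\OO$. There are two basic problems about these bimodules: to list the simple ones, and to decide when they give Morita equivalences.

The first problem was solved for Coxeter groups at integral parameters by Berest, Etingof and Ginzburg. Losev \cite{Lo1} showed in general that a simple bimodule is determined by a parabolic subgroup and a finite-dimensional equivariant bimodule over the Cherednik algebras of that subgroup. This leaves the question of which finite-dimensional bimodules occur. Simental \cite{Si} answered it for the trivial parabolic subgroup, that is, for bimodules of full support, and for all parabolic subgroups of $S_n$. Losev \cite{Lo5} extended the full support case to quantized symplectic singularities. To our knowledge, the question has remained open for the other supports.

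The usual approach to the second problem is through shift functors, which pass through a spherical subalgebra. They give Morita equivalences at regular parameters \cite{BEG1,BC}, in type $A$ \cite{GS,BE}, and at sufficiently large parameters \cite{Lo3}. For the groups $G(\ell,1,n)$ one can also use abelian localization \cite{Lo4}. In general, however, shift functors fail. For example, in type $B_3$ the algebra $H_{1/2}$ has a one-dimensional module on which $W$ acts nontrivially, and the shift functor from $H_{1/2}$ to $H_{3/2}$ kills it. For arbitrary $W$ two weaker statements are known. Parameters with integral difference give derived equivalent algebras \cite{Lo6}. If the difference lies in a suitable lattice and the parameters define the same order on $\Irr(W)$, then the categories $\OO$ are equivalent, by work of Rouquier \cite{Ro} and Losev \cite{Lo3}. These last equivalences come from a uniqueness theorem for highest weight covers, which does not produce a bimodule.

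Our approach to both problems rests on an idea of Losev and Shelley-Abrahamson \cite{LS}. They study a module in $\OO_c$ through the monodromy of its parabolic restriction along the open stratum of its support. For a finite-dimensional simple module $L$ attached to a parabolic subgroup $\uW$, they show that the monodromy around a missing hyperplane $Z$ satisfies a polynomial relation $P_{L,Z}$, which is determined in corank 1 and has degree equal to the order of an inertia group. We apply this to bimodules. A finite-dimensional equivariant bimodule $E$ twists such local systems, and we show that $E$ comes from a Harish-Chandra bimodule exactly when the twist carries the relations for $c'$ into the relations for $c$. Knowledge of the degrees then turns this condition into identities between the polynomials $P_{L,Z}$. We call $E$ \emph{admissible} if these identities hold (Definition \ref{admissible}). Our first main result, Theorem \ref{classification}, is a bijection
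$$\left\{\begin{array}{c}\text{simple Harish-Chandra}\\ H_c\text{-}H_{c'}\text{-bimodules}\end{array}\right\}\longleftrightarrow \bigsqcup_{\uW}\ \{\text{simple admissible }E\},$$
where $\uW$ runs over the parabolic subgroups up to conjugacy. For Coxeter groups this gives a counting formula (Corollary \ref{count}). For instance, $H_{1/2}(E_8)$ has exactly $261$ simple Harish-Chandra bimodules.

To each admissible $E$ we attach a maximal Harish-Chandra bimodule $B_E$. Our second main result, Theorem \ref{projectives}, says that when $\uW=1$, for projective objects $P\in\OO_c$ and $P'\in\OO_{c'}$,
$$\Hom_{\OO_c}(P,\,B_E\otimes_{H_{c'}}P')=\Hom\big(KZ(P),\,E\otimes KZ(P')\big).$$
We deduce that every equivalence $\OO_{c'}\to\OO_c$ compatible with $KZ$ is induced by an invertible Harish-Chandra bimodule (Theorem \ref{morita}). The equivalences of Rouquier and Losev therefore extend to all modules. This is a translation principle valid for every $W$, with no sphericity hypothesis.

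Several further ideas come from earlier work. Twisting the $KZ$ local system by a bimodule, and comparing Hecke relations, is Simental's method for full support. Our extension of local systems across divisors follows Losev's argument \cite{Lo2} for the open stratum. The formula above generalizes Losev's description of wall-crossing functors as Ringel dualities \cite{Lo3}, and the last step of its proof is modeled on Grothendieck's Lefschetz theorems. We take the finite-dimensional modules and the polynomials $P_{L,Z}$ as given, just as the description of $\OO_c$ in \cite{LS} does. We do not study Morita equivalences that are not given by Harish-Chandra bimodules.

Section \ref{background} fixes notation and states the results that we use. Section \ref{local} characterizes the local systems coming from $\OO_c$ and introduces admissibility. Section \ref{simples} contains the classification, and Section \ref{translation} the translation principle. Section \ref{coxeter} makes both explicit for Coxeter groups.

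\section{Background and Definitions}\label{background}

\subsection{Rational Cherednik Algebras and Category $\OO$}

We assume that $\h^W=0$. For a reflection $s$, choose eigenvectors $\alpha_s\in\h^*$ and $\alpha_s^\vee\in\h$ with nontrivial eigenvalues $\lambda_s$ and $\lambda_s^{-1}$, normalized by $\langle\alpha_s,\alpha_s^\vee\rangle=2$. Put $\kappa_s=2c_s/(1-\lambda_s)$. The algebra $H=H_c$ is generated by $\C[\h]\rtimes W$ and $S\h\rtimes W$ with the relations
$$[y,x]=\langle y,x\rangle-\sum_s c_s\,\alpha_s(y)\,\langle x,\alpha_s^\vee\rangle\,s\qquad(x\in\h^*,\ y\in\h).$$
As a vector space it is $\C[\h]\otimes\C W\otimes S\h$. The Euler element is $\eu=\sum_ix_iy_i+\frac12\dim\h-\sum_s\kappa_ss$. We write $H'=H_{c'}$, and in general a prime marks an object attached to $c'$.

The category $\OO_c$ consists of the $H$-modules that are finitely generated over $\C[\h]$ and on which $\h$ acts locally nilpotently. The second condition may be replaced by local finiteness of $\eu$. This category is equivalent to the category of finite-dimensional modules over a finite-dimensional algebra \cite{GGOR}. Let $h_c(\tau)$ be the lowest eigenvalue of $\eu$ on the standard module $\Delta_c(\tau)$. Every eigenvalue of $\eu$ on an object of $\OO_c$ lies in $h_c(\tau)+\mathbb{Z}_{\ge0}$ for some $\tau\in\Irr(W)$. Every primitive ideal of $H$ is the annihilator of a simple object of $\OO_c$ \cite{Gi}.

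\subsection{Harish-Chandra Bimodules}

We use the following standard facts; see \cite{BEG2,Lo1,Si}. A Harish-Chandra $H$-$H'$-bimodule $B$ is finitely generated as a left module, as a right module, and as a module over the commutative ring $A\otimes A^*$, where $A$ acts on the left and $A^*$ on the right. It has finite length. If $M'\in\OO_{c'}$, then $B\otimes_{H'}M'\in\OO_c$.

\begin{lemma}\label{ideals}
Let $\uW$ be a parabolic subgroup. If a two-sided ideal $J\subset H$ contains a power of the ideal of $W\h^{\uW}$ in $\C[\h]$, then it contains a power of the ideal of $W(\h^*)^{\uW}$ in $S\h$.
\end{lemma}

\begin{proof}
Filter $H$ with $\h$ and $\h^*$ in degree 1. The associated variety of $J$ is a union of symplectic leaves of $(\h\oplus\h^*)/W$, and the closures of these leaves are the images of the fixed spaces of parabolic subgroups \cite{BG,Gi,Lo1}. By hypothesis, it therefore lies in the image of $(\h\oplus\h^*)^{\uW}$. So if $g\in S^j\h$ vanishes on $W(\h^*)^{\uW}$, some element of $J$ has leading term $g^k$. Its component of $\ad\eu$-degree $-jk$ is exactly $g^k$, and this component lies in $J$.
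\end{proof}

In particular, an ideal containing a power of $\h^*$ has finite codimension.

\subsection{Localization Along a Stratum}\label{stratum}

Fix a parabolic subgroup $\uW$. Write $\h=\bY\oplus\h_{\uW}$ with $\bY=\h^{\uW}$, and let $Y\subset\bY$ be the set of points with stabilizer $\uW$. It is the complement of finitely many hyperplanes $Z\subset\bY$, which we call \emph{walls}. The normalizer $N$ of $\uW$ splits as $N=\uW\rtimes\Xi$ \cite{MT}, and $\Xi$ acts freely on $Y$. Put
$$\delta=\sum_{w\in W/N}w\Big(\prod_{s\notin\uW}\alpha_s\Big)^{|W|}\in A.$$
The locus in $W\bY$ where $\delta\ne0$ is $WY$.

Let $\uH$ be the quotient of $H_c(\uW,\h_{\uW})$ by the intersection of the annihilators of its finite-dimensional simple modules. This is a finite-dimensional semisimple algebra with an action of $\Xi$. The elements of $\h_{\uW}^*$ are nilpotent in it.

Let $\M$ be a $\Xi$-equivariant $\uH\otimes D(Y)$-module. The group $N$ acts on $\M$, with $\uW$ acting through $\uH$. So do $\h^*$ and $\h$, by the decomposition of $\h$ above, and $\alpha_s$ acts invertibly for $s\notin\uW$. The space
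$$\M^\sharp=\{F:W\to\M\ :\ F(nw)=nF(w)\text{ for }n\in N\}$$
is an $H$-module, with $(uF)(w)=F(wu)$ for $u\in W$ and
\begin{equation}\label{theta}
(xF)(w)=(wx)F(w),\qquad (yF)(w)=(wy)F(w)+\sum_{s\notin\uW}\kappa_s\,\alpha_s(wy)\,\alpha_s^{-1}F(sw).
\end{equation}
These formulas also make sense on functions that are only $\uW$-equivariant. They define a homomorphism
$$\vartheta:H\longrightarrow H^\circ:=\Mat(\uH\otimes D(Y))^\Xi,$$
where $\Mat$ denotes matrices indexed by $\uW\backslash W$. Since $\Xi$ acts freely on $Y$, the functor $\M\mapsto\M^\sharp$ is an equivalence onto the category of $H^\circ$-modules. We use the completion theorem of Bezrukavnikov and Etingof in the following form.

\begin{proposition}[{\cite[Theorem 3.2, Section 3.7]{BE}, \cite[Section 2.5]{LS}}]\label{BE}
Let $I\subset\C[\h]$ be the ideal of $W\bY$. For every $k$, the formulas \eqref{theta} identify the quotient of $H[\delta^{-1}]$ by the two-sided ideal generated by $I^k$ with $\Mat(R_k\otimes D(Y))^\Xi$. Here $R_k$ is the quotient of $H_c(\uW,\h_{\uW})$ by the two-sided ideal generated by $(\h_{\uW}^*)^k$.
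\end{proposition}

By Lemma \ref{ideals}, $R_k$ is finite-dimensional. Hence $H[\delta^{-1}]\to H^\circ$ is surjective, and its kernel is nilpotent modulo $I^k$ for each $k$.

\begin{remark}
In \cite{BE,LS} the sum in \eqref{theta} has $F(sw)-F(w)$ in place of $F(sw)$. The two conventions differ by the closed invariant form $\sum_{s\notin\uW}\kappa_s\,d\log\alpha_s$. Passing from one to the other twists every local system on $Y/\Xi$ by a fixed local system of rank one, and so only rescales the monodromy operators.
\end{remark}

With our convention, $\vartheta(\eu)$ is the sum of the Euler vector field of $\bY$, the Euler element of $\uW$, and a constant.

By a \emph{local system} we mean a module $\M$ as above which is coherent over $\C[Y]$ and has regular singularities. As $Y$ is a cone, $\eu$ then acts locally finitely on $\M^\sharp$. For $M\in\OO_c$ we have $H^\circ\otimes_HM=(\Res M)^\sharp$ for a local system $\Res M$ \cite[Lemma 2.5.1]{LS}. It is the quotient of the partial $KZ$ functor of $M$ obtained by tensoring with $\uH$.

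For an $H^\circ$-module $X$, let $X^{\OO}$ be the sum of its $H$-submodules that lie in $\OO_c$. A local system $\M$ is \emph{extendable} if $(\M^\sharp)^{\OO}[\delta^{-1}]=\M^\sharp$. This holds exactly when $\M\cong\Res M$ for some $M\in\OO_c$.

\subsection{Monodromy in Corank 1}\label{corank}

Let $Z$ be a wall and $W_Z$ its pointwise stabilizer. Then $\uW$ has corank 1 in $W_Z$. The constructions above apply to $\uW\subset W_Z$, acting on $\h_{W_Z}$. They give the same algebra $\uH$, a punctured line $Y_Z$, and a cyclic group $\Xi_Z=\Xi\cap W_Z$, whose order we denote by $m$. Let $T$ be the generator of monodromy in $\pi_1(Y_Z/\Xi_Z)$ and $\sigma$ its image in $\Xi_Z$.

Choose a point $b\in Z$ with stabilizer $W_Z$. For a local system $\M$ on $Y$, let $\widehat\M_b$ be its base change to the formal neighborhood of $b$ in $\bY$. Let $\M_Z\subset\widehat\M_b$ be the space of vectors that are flat along $Z$ and locally finite for the Euler field of $Y_Z$. By regularity \cite{De}, $\M_Z$ is a local system on $Y_Z$ whose base change is $\widehat\M_b$, and its monodromy is the local monodromy of $\M$ around $Z$.

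Let $L$ be a simple $\uH$-module, and let $\ell$ be the order of its stabilizer in $\Xi_Z$. Fix an operator $n_L$ on $L$ that implements $\sigma^{m/\ell}$ and satisfies $n_L^\ell=1$. If $V$ is the fiber of a local system on $Y_Z$, then $T^{m/\ell}$ acts on the isotypic part $L\otimes\Hom_{\uH}(L,V)$ as $n_L\otimes t_L$ for a unique operator $t_L$.

\begin{theorem}[Losev, Shelley-Abrahamson]\label{LS}
There are monic polynomials $P_{L,Z}$, of degree $\ell$ and with nonzero constant term, with the following properties.

(1) A local system on $Y_Z$ is extendable for $W_Z$ if and only if $P_{L,Z}(t_L)=0$ for all $L$.

(2) Let $\Ind_{\uW}^WL\in\OO_c$ be the parabolically induced module. On $(\Res\Ind_{\uW}^WL)_Z$, the minimal polynomial of $t_L$ is $P_{L,Z}$.
\end{theorem}

Part (1) is \cite[Proposition 3.1.7, Theorem 3.2.4, Corollary 3.2.6]{LS} applied to $W_Z$; the polynomial is that of \cite[Definition 3.3.5]{LS}, and $\End(\Ind_{\uW}^{W_Z}L)\cong\C[t]/(P_{L,Z})$. For (2), the multiplicity space of $L$ is the regular module of $\End(\Ind_{\uW}^WL)$. By \cite[Lemma 3.3.1]{LS}, which rests on the transitivity theorem of Gordon and Martino \cite{GM}, $t_L$ acts through the map $\End(\Ind_{\uW}^{W_Z}L)\to\End(\Ind_{\uW}^WL)$. This map is injective, because induction is exact and, by the Mackey formula in Grothendieck groups \cite[Lemma 2.5]{SV}, kills no nonzero object.

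\section{Local Systems and Relations From Corank 1}\label{local}

\subsection{Extension Across the Walls}

For each wall $Z$ fix a point $b$ as above, and let $\widehat{\OO}_b$ be the completed local ring of $\h$ at $b$. For a local system $\M$, let $\widehat\M_b^\sharp$ be the space of $(N\cap W_Z)$-equivariant functions $W_Z\to\widehat\M_b$. The formulas \eqref{theta} for $W_Z$ make it a module over $\widehat{\OO}_b$ and over $H_c(W_Z,\h)$. It is spanned over $\widehat{\OO}_b$ by $\M_Z^\sharp$. Put
$$\Lambda_b=\widehat{\OO}_b\cdot(\M_Z^\sharp)^{\OO}\subset\widehat\M_b^\sharp.$$
This submodule is finitely generated over $\widehat{\OO}_b$. Indeed, $Y_Z$ is a curve, so a submodule of $\M_Z^\sharp$ on which the eigenvalues of $\eu$ are bounded below is finitely generated over $\C[\h_{W_Z}]$. For $F\in\M^\sharp$ and $w\in W$, define $F_w\in\widehat\M_b^\sharp$ by $F_w(u)=F(uw)$.

\begin{proposition}\label{walls}
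For any choice of the points $b$, the module $(\M^\sharp)^{\OO}$ lies in $\OO_c$, and
$$(\M^\sharp)^{\OO}=\{F\in\M^\sharp\ :\ F_w\in\Lambda_b\text{ for all }w\in W\text{ and all walls }Z\}.$$
The local system $\M$ is extendable if and only if every $\M_Z$ is extendable.
\end{proposition}

\begin{proof}
Call the right-hand side $M$. We have $(uF)_w=F_{wu}$ and $(xF)_w=(wx)F_w$. Splitting the sum in \eqref{theta} according to whether $s$ lies in $W_Z$ gives
\begin{equation}\label{split}
(yF)_w=(wy)F_w+\sum_{s\notin W_Z}\kappa_s\,\alpha_s(wy)\,\alpha_s^{-1}F_{sw},
\end{equation}
where $wy$ now acts as an element of $H_c(W_Z,\h)$. The functions $\alpha_s^{-1}$ appearing here are regular at $b$. Hence $M$ is an $H$-submodule.

Since each $\Lambda_b$ is finitely generated, the values of all $F\in M$ have poles of bounded order along each wall. So they lie in one finitely generated $\uH\otimes\C[\bY]$-submodule of $\M$. An element $x\in\h^*$ acts on $\M$ as $x|_{\bY}$ plus a nilpotent operator, so $M$ is finitely generated over $\C[\h]$. As $\eu$ acts locally finitely, $M\in\OO_c$.

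Conversely, let $M_1\subset\M^\sharp$ be a submodule in $\OO_c$. The $\widehat{\OO}_b$-span of the $F_w$ with $F\in M_1$ is finitely generated, and by \eqref{split} it is stable under $H_c(W_Z,\h)$. By \cite[Theorem 2.3]{BE} it is generated by those of its vectors that are flat along $Z$ and locally nilpotent for $\h_{W_Z}$. These vectors form an object of category $\OO$ for $W_Z$, contained in $\M_Z^\sharp$. The span therefore lies in $\Lambda_b$, and $M_1\subset M$.

Finally, $\M_Z$ is extendable exactly when $\Lambda_b[\delta^{-1}]=\widehat\M_b^\sharp$. If this holds at every wall, a power of $\delta$ moves any given $F$ into $M$. If $\M$ is extendable, then $\Lambda_b[\delta^{-1}]$ contains every $F_w$, and these span $\widehat\M_b^\sharp$.
\end{proof}

\subsection{Admissible Bimodules}

Let $E$ be a finite-dimensional $\Xi$-equivariant $\uH$-$\uH'$-bimodule. Write
$$E=\bigoplus_{L,L'}\Hom_\C(L',L)\otimes E_{L,L'},$$
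where $L$ and $L'$ run over the simple modules of $\uH$ and $\uH'$. Fix a wall $Z$. Let $\ell,\ell'$ be the orders of the stabilizers of $L,L'$ in $\Xi_Z$, and put $g=\gcd(\ell,\ell')$. Then $\sigma^{m/g}$ preserves the summand indexed by $(L,L')$ and acts on it by
$$\varphi\otimes e\longmapsto n_L^{\ell/g}\,\varphi\,n_{L'}^{-\ell'/g}\otimes\rho_Z(e)$$
for an operator $\rho_Z$ on $E_{L,L'}$ with $\rho_Z^g=1$.

\begin{definition}\label{admissible}
The bimodule $E$ is \emph{admissible} if, for all $Z,L,L'$ and every eigenvalue $\zeta$ of $\rho_Z$ on $E_{L,L'}$, there is a polynomial $Q$ such that
$$P_{L',Z}(t)=Q(t^{\ell'/g})\qquad\text{and}\qquad P_{L,Z}(t)=Q(\zeta^{-1}t^{\ell/g}).$$
\end{definition}

When $\ell=\ell'$, the condition is simply $P_{L,Z}(t)=P_{L',Z}(\zeta^{-1}t)$.

\begin{lemma}\label{twist}
The bimodule $E$ is admissible if and only if $E\otimes_{\uH'}\Res M'$ is extendable for every $M'\in\OO_{c'}$.
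\end{lemma}

\begin{proof}
Put $\M'=\Res M'$ and fix $Z$. We have $(E\otimes\M')_Z=E\otimes\M'_Z$. As a $\Xi_Z$-equivariant bimodule, $E$ is a direct sum of simple ones. Each summand $E_1$ is generated by a subspace $\Hom(L',L)\otimes e$ with $\rho_Ze=\zeta e$. Let $V'$ be the multiplicity space of $L'$ in the fiber of $\M'_Z$.

The summands of $E_1$ of left type $L$ are $\ell/g$ in number, and $\sigma^{m/\ell}$ permutes them cyclically. So the multiplicity space of $L$ in the fiber of $E_1\otimes\M'_Z$ is
$$\C[t_L]\otimes_{\C[t_L^{\ell/g}]}V',\qquad\text{where }t_L^{\ell/g}\text{ acts on }V'\text{ as }\zeta\,t_{L'}^{\ell'/g}.$$
If $Q_0$ is the minimal polynomial of $t_{L'}^{\ell'/g}$ on $V'$, then that of $t_L$ is proportional to $Q_0(\zeta^{-1}t^{\ell/g})$.

Suppose $E$ is admissible. By Proposition \ref{walls} and Theorem \ref{LS}(1), $P_{L',Z}(t_{L'})=0$. So $Q_0$ divides $Q$, and $P_{L,Z}(t_L)=0$. The same two results now show that $E\otimes\M'$ is extendable.

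For the converse take $M'=\Ind_{\uW}^WL'$. By Theorem \ref{LS}(2), $P_{L',Z}$ divides $Q_0(t^{\ell'/g})$, so $\deg Q_0\ge g$. If $E\otimes\M'$ is extendable, then $Q_0(\zeta^{-1}t^{\ell/g})$ divides $P_{L,Z}$, which has degree $\ell$. Hence $\deg Q_0=g$. Since $\zeta^g=1$, both divisibilities are equalities.
\end{proof}

\section{The Simple Harish-Chandra Bimodules}\label{simples}

\subsection{Symbols}

Let $(\E,\nabla)$ be a $\Xi$-equivariant $D(Y)$-module with a commuting, equivariant structure of $\uH$-$\uH'$-bimodule. Then $\E\otimes_{\C[Y]}D(Y)$ is a $D(Y)$-bimodule, and
$$\BB(\E)=\Mat\big(\E\otimes_{\C[Y]}D(Y)\big)^\Xi$$
is an $H^\circ$-$H'^\circ$-bimodule. It is filtered by the order of differential operators. A nonzero element $\beta$ has a symbol $\sym(\beta)$, a matrix over $\E$ depending polynomially on $p\in\bY^*=(\h^*)^{\uW}$.

For $E$ as in the previous section, put $\BB_E=\BB(\C[Y]\otimes E)$. Then
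\begin{equation}\label{action}
\BB_E\otimes_{H'}M'=(E\otimes_{\uH'}\Res M')^\sharp .
\end{equation}
Since $D(Y)$ is central simple, $\BB_E$ determines $E$, and it is simple if $E$ is. For $a\in A$, both $\vartheta(a)$ and $\vartheta'(a)$ are the sum of $a|_{\bY}$ and a nilpotent element commuting with $\C[Y]$. So $\ad a$ is locally nilpotent on $\BB_E$.

\begin{lemma}\label{symbol}
Let $f\in A^*$ be homogeneous of degree $j>0$, and let $\beta\in\BB(\E)$ have order $d$. Then $[f,\beta]$ has order at most $d+j-1$, and its symbol in that order is $\nabla_{df(p)}\sym(\beta)$.

Consequently, if $\ad A^*$ is locally nilpotent on $\beta$, then for generic $p$ the entries of $\sym(\beta)(p)$ are killed by a power of $\nabla_\xi$ for every $\xi\in\bY$.
\end{lemma}

\begin{proof}
Let $f(\partial)$ be the constant coefficient operator on $Y$ with symbol $f|_{\bY^*}$. For the first claim it suffices to show that $\vartheta(f)-f(\partial)$ has order at most $j-2$.

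By \eqref{theta}, $\vartheta(y)=D_y+K_y$. Here $D_y$ is diagonal with constant vector fields as entries, and $K_y$ has order zero. The products of the $D_y$ contribute exactly $f(\partial)$ to $\vartheta(f)$. Consider the products with a single factor $K_y$.

The diagonal part of $K_y$ is the component of $wy$ in $\h_{\uW}$. In order $j-1$ it contributes the component of $df(p)$ in $\h_{\uW}$. This vanishes, because $f$ and $p$ are $\uW$-invariant.

For $s\notin\uW$ and generic $p$ we have $\langle\alpha_s^\vee,p\rangle\neq0$, and $\alpha_s(wy)$ is a fixed multiple of $\langle wy-swy,p\rangle/\langle\alpha_s^\vee,p\rangle$. The contribution of $s$ therefore telescopes to a multiple of $f(w^{-1}p)-f(w^{-1}s^{-1}p)=0$. This proves the first claim.

The second claim follows because, when $p$ has stabilizer $\uW$, the vectors $df(p)$ span $\bY$, and the operators $\nabla_\xi$ commute.
\end{proof}

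\subsection{Localizing a Simple Bimodule}

\begin{proposition}\label{localize}
(1) A simple $H^\circ$-$H'^\circ$-bimodule that contains a nonzero Harish-Chandra $H$-$H'$-bimodule is isomorphic to $\BB_E$ for a simple $E$.

(2) For every simple Harish-Chandra bimodule $B$ there are a parabolic subgroup $\uW$ and a simple $E$ such that $B\subset B[\delta^{-1}]\cong\BB_E$.
\end{proposition}

\begin{proof}
(1) The bimodule is the localization of any nonzero $H$-$H'$-subbimodule, so $\ad A$ is locally nilpotent on it. The map $A[\delta^{-1}]\to\C[Y]^\Xi$ is surjective, and $\vartheta(a)$ differs from $a|_Y$ by a nilpotent element. Hence $\ad\C[Y]^\Xi$ is locally nilpotent too. By descent along $Y\to Y/\Xi$ and Morita equivalence, the bimodule comes from an equivariant $\uH\otimes D(Y)$-$\uH'\otimes D(Y)$-bimodule supported on the diagonal of $Y\times Y$. By Kashiwara's lemma it is $\BB(\E)$, where $\E$ is the centralizer of $\C[Y]$.

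Apply Lemma \ref{symbol} to a nonzero element of the Harish-Chandra subbimodule. We obtain a nonzero section of $\E$ on which all $\nabla_\xi$ are nilpotent. So the space $E$ of flat sections is nonzero. The map $\C[Y]\otimes E\to\E$ is injective, and by simplicity it is bijective. Again by simplicity, $E$ is a simple equivariant bimodule, and so it is finite-dimensional.

(2) For $a\in A$, the elements of $B$ killed by a power of $a$ form a subbimodule. So $a$ acts on the left either injectively or nilpotently. The elements acting nilpotently form a prime ideal $\mathfrak p$, and they also act nilpotently on the right. Let $\uW$ be the stabilizer of a general point of a component of the zero set of $\mathfrak p$ in $\h$. Then $\delta\notin\mathfrak p$, and a power of $I$ kills $B$ on both sides. Thus $B$ embeds in $B[\delta^{-1}]$, which is simple over the localized algebras. Nilpotent ideals kill a simple bimodule, so by Proposition \ref{BE} it is an $H^\circ$-$H'^\circ$-bimodule. Now apply (1).
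\end{proof}

\subsection{The Bimodules $B_E$}

Define an $H$-$H'$-subbimodule of $\BB_E$ by
$$B_E=\{\beta\in\BB_E\ :\ \beta\otimes v\in(\BB_E\otimes_{H'}M')^{\OO}\text{ for all }M'\in\OO_{c'}\text{ and }v\in M'\}.$$
It contains every Harish-Chandra subbimodule of $\BB_E$. By functoriality, it is enough to test the condition on a projective generator of $\OO_{c'}$.

\begin{proposition}\label{existence}
The bimodule $B_E$ is Harish-Chandra. If $E$ is admissible, then $B_E[\delta^{-1}]=\BB_E$.
\end{proposition}

\begin{proof}
Let $\mathfrak m\subset S\h$ be the augmentation ideal. The letters $C_i$ denote constants depending only on $W,\uW,c,c'$.

\emph{Step 1: a nonzero element of $\BB_E\,\mathfrak m^r$ has order at least $r-C_1$.} Choose homogeneous $f_1,\dots,f_k\in A^*$ that restrict to a system of parameters of $\C[\bY^*]$, and let $R=\C[f_1,\dots,f_k]$. Since $\C[\bY^*]$ is free over $R$, the right module $\gr\BB_E$ is a summand of a graded free $R$-module. So it is graded free. Lifting a homogeneous basis shows that a nonzero element of $\BB_E\,R_{\ge r}$ has order at least $r$. By Lemma \ref{ideals} applied to $\ker\vartheta'$, the graded algebra $\vartheta'(S\h)$ is finite over $R$. Hence $\BB_E\,\mathfrak m^r\subset\BB_E\,R_{\ge r-C_1}$.

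\emph{Step 2: $\ad A^*$ is locally nilpotent on $B_E$.} The operator $\ad\eu$ is locally finite on $\BB_E$ and preserves $B_E$. Let $0\ne\beta\in B_E$ lie in a generalized eigenspace, with eigenvalue $\nu$.

The module $H'/H'\mathfrak m^r$ lies in $\OO_{c'}$. It is filtered by standard modules generated in degrees $0,-1,\dots,1-r$. So its generator $1$ is a sum of generalized eigenvectors of $\eu$ with eigenvalues $h_{c'}(\tau)+i$, where $0\le i<r$. The eigenvalues occurring in $\beta\otimes1$ therefore have real part at most $\operatorname{Re}\nu+r+C_2$. But $\beta\otimes1$ lies in an object of $\OO_c$, where all eigenvalues have real part at least $-C_2$.

It follows that $\beta\otimes1=0$, that is, $\beta\in\BB_E\,\mathfrak m^r$, whenever $r<-\operatorname{Re}\nu-2C_2$. By Step 1,
$$\ord(\beta)+\operatorname{Re}\nu\ge-C_3.$$
If $f\in A^*$ is homogeneous of degree $j>0$, then $\ad f$ lowers $\nu$ by $j$ and raises the order by at most $j-1$. So it lowers the left-hand side by at least 1, and it is locally nilpotent on $B_E$.

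\emph{Step 3: finite generation.} By Step 2 and Lemma \ref{symbol}, the symbols of elements of $B_E$ are polynomial along $\bY$. Thus
$$\gr B_E\subset\Mat\big(E\otimes\C[\bY\times\bY^*]\big).$$
The right side is finitely generated over $A\otimes A^*$, and hence so is $B_E$. This proves that $B_E$ is Harish-Chandra.

\emph{Step 4: localization.} Let $E$ be admissible, let $P_0'$ be a projective generator of $\OO_{c'}$, and let $\beta\in\BB_E$. Since $\ad A$ is locally nilpotent and $P_0'$ is finitely generated over $A$, the space $\beta\otimes P_0'$ lies in a finitely generated $A$-module. By Lemma \ref{twist} and \eqref{action}, some power $\delta^k$ moves this module into $(\BB_E\otimes P_0')^{\OO}$. Then $\delta^k\beta\in B_E$.
\end{proof}

\subsection{The Classification}

\begin{theorem}\label{classification}
Let $W$ be a complex reflection group and $c,c'$ any parameters. For every parabolic subgroup $\uW$ and every simple admissible $E$, the bimodule $B_E$ has a unique simple subbimodule $S(\uW,E)$. As $\uW$ runs over representatives of the conjugacy classes of parabolic subgroups and $E$ over the isomorphism classes of simple admissible bimodules, the $S(\uW,E)$ form a complete list, without repetition, of the simple Harish-Chandra $H_c$-$H_{c'}$-bimodules.
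\end{theorem}

\begin{proof}
By Proposition \ref{existence}, $B_E$ is a nonzero Harish-Chandra bimodule. It has finite length, so it has a simple subbimodule. Every nonzero subbimodule of $\BB_E$ localizes to $\BB_E$, so any two of them meet. This gives uniqueness. The support of $S(\uW,E)$ in $\h$ is $W\bY$, which determines $\uW$ up to conjugacy, and its localization determines $E$.

Let $B$ be any simple Harish-Chandra bimodule. By Proposition \ref{localize}, $B\subset B[\delta^{-1}]=\BB_E$ for some $\uW$ and some simple $E$. For $M'\in\OO_{c'}$, the module $\BB_E\otimes M'$ is the localization of $B\otimes M'\in\OO_c$. So $E$ is admissible by Lemma \ref{twist}. Finally $B\subset B_E$, and hence $B=S(\uW,E)$.
\end{proof}

\section{Translation Functors}\label{translation}

In this section $\uW=1$. Then $\Xi=W$, the walls are the reflection hyperplanes, and $\M^\sharp=\M$. The functor $\Res$ is the $KZ$ functor up to a twist of rank one, and we denote it by $KZ$. The bimodule $E$ is a representation of $W$, and $\BB_E=(E\otimes D(Y))\rtimes W$. Fix an admissible $E$, and put
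$$G(M')=(\BB_E\otimes_{H'}M')^{\OO}\in\OO_c.$$
For $M\in\OO_c$ we have $\Hom(M,G(M'))=\Hom(KZ(M),E\otimes KZ(M'))$. By the definition of $B_E$ there is a natural map $B_E\otimes_{H'}M'\to G(M')$.

\subsection{Reduction to Codimension 2}

\begin{lemma}\label{rankone}
If $\dim\h=1$ and $P'$ is projective, then $B_E\otimes P'\to G(P')$ is surjective.
\end{lemma}

\begin{proof}
Write $M_a$ for the generalized $a$-eigenspace of $\eu$ in $M$. The functor $M'\mapsto M'_a$ is exact, so it is represented by a projective object generated by a universal vector $v\in P'_a$. Every projective is a summand of a sum of such objects, so we may assume that $P'$ is one of them. Let $P_0'$ be a projective generator having $P'$ as a summand, and put $X=\BB_E\otimes P_0'$.

An element of $G(P')_{a+k}$ can be written as $\beta\otimes v$ with $[\eu,\beta]=k\beta$. Since $\dim\h=1$ and $X=G(P_0')[\delta^{-1}]$, we have $X_{a_1}\subset G(P_0')$ when $\operatorname{Re}a_1$ is large. So the set $\Sigma$ of those $a_1$ with $(P_0')_{a_1}\ne0$ and $X_{a_1+k}\not\subset G(P_0')$ is finite. Choose a polynomial $\pi$ such that $\pi(\eu)$ is the identity on $(P_0')_a$ and is zero on $(P_0')_{a_1}$ for $a_1\in\Sigma\setminus\{a\}$. Put $\beta_1=\beta\,\pi(\eu)$.

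If $v_1\in(P_0')_a$, then $\beta_1\otimes v_1$ is the image of $\beta\otimes v$ under the map induced by $v\mapsto v_1$, so it lies in $G(P_0')$. On each of the other generalized eigenspaces, $\beta_1$ either vanishes or has values in $G(P_0')$, by the choice of $\Sigma$. Hence $\beta_1\in B_E$, and $\beta_1\otimes v=\beta\otimes v$.
\end{proof}

\begin{lemma}\label{codim}
For any $W$ and any projective $P'$, the cokernel of $B_E\otimes P'\to G(P')$ is supported in codimension at least 2.
\end{lemma}

\begin{proof}
We may take $P'$ to be a projective generator. By Proposition \ref{existence}, the cokernel vanishes on $Y$. Fix a wall $Z$, and let
$$B^Z\subset(E\otimes D(Y_Z))\rtimes W_Z\subset\BB_E$$
be the bimodule $B_E$ for the cyclic group $W_Z$. Let $b\in Z$ be any point with stabilizer $W_Z$. The operator $\ad a$ is locally nilpotent on $B^Z$ for $a\in\C[\h_{W_Z}]^{W_Z}$, so Taylor's formula gives $B^Z\widehat{\OO}_b\subset\widehat{\OO}_bB^Z$.

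The completion of $P'$ at $b$ is $\widehat{\OO}_bP'_Z$, where $P'_Z$ is the parabolic restriction of $P'$ to $W_Z$. This restriction is projective, because the restriction functor has an exact right adjoint \cite{BE}. Let $\Lambda_b$ be the lattice attached to the local system $E\otimes KZ(P')$. Lemma \ref{rankone} gives
\begin{equation}\label{lattice}
\Lambda_b=\widehat{\OO}_b\,(B^Z\otimes P'_Z)=\widehat{\OO}_b\,(B^Z\otimes P').
\end{equation}

Let $\beta\in B^Z$. By \eqref{lattice}, the elements of $\beta\otimes P'$ satisfy the conditions of Proposition \ref{walls} at all such points of $Z$. They have poles of bounded order along the other walls. So $\gamma\beta\in B_E$, where $\gamma$ is a sufficiently high power of the product of the equations of the other walls.

As $\gamma(b)\ne0$, it follows from \eqref{lattice} that $\Lambda_b$ is spanned by the image of $B_E\otimes P'$. By Proposition \ref{walls}, $\Lambda_b$ contains $G(P')$. The cokernel therefore vanishes at $b$.
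\end{proof}

\subsection{The Action on Projective Objects}

\begin{theorem}\label{projectives}
For every admissible $E$ and every projective $P'\in\OO_{c'}$, the map $B_E\otimes_{H'}P'\to G(P')$ is an isomorphism.
\end{theorem}

\begin{proof}
Write $B=B_E$. By Lemma \ref{codim}, applied to a projective generator, there are a power $\phi_1$ of $\delta$ and an element $\phi_2\in A$, not vanishing identically on any wall, that kill the cokernel for every projective $P'$.

The sequence $\phi_1,\phi_2$ is regular on $B$. Indeed, suppose $\phi_2\beta_1=\phi_1\beta_2$ with $\beta_1,\beta_2\in B$, and put $\beta=\phi_1^{-1}\beta_1\in\BB_E$. Then $\phi_2\beta\in B$. Apply Proposition \ref{walls} with points $b$ at which $\phi_2$ does not vanish. It shows that $\beta\in B$.

Let $\mathfrak a$ be the augmentation ideal of $A^*$, and put $Q_r=H'/H'\mathfrak a^r\in\OO_{c'}$. Since $B$ is finitely generated over the commutative noetherian ring $A\otimes A^*$, the module
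$$\widehat B=\varprojlim B/B\mathfrak a^r=\varprojlim B\otimes_{H'}Q_r$$
is obtained from $B$ by a flat base change. So $\phi_1$ is injective on $\widehat B$, and $\phi_2$ is injective on $\widehat B/\phi_1\widehat B$.

Let $K_r$ and $B_r$ be the kernel and the image of $B\otimes Q_r\to\BB_E\otimes Q_r$. The $K_r$ are $\delta$-torsion objects of $\OO_c$. They have finite length, so they satisfy the Mittag-Leffler condition. One power of $\delta$ kills all of them, because the $\delta$-torsion objects form a Serre subcategory with a projective generator. As $\widehat B$ has no $\delta$-torsion, $\varprojlim K_r=0$. Hence $\widehat B=\varprojlim B_r$, and for each $r$ the map $K_{r'}\to K_r$ is zero when $r'$ is large.

For $M'\in\OO_{c'}$, let $\widetilde G(M')$ be the image of $G(P')\to G(M')$, where $P'\to M'$ is a surjection from a projective object. This does not depend on the choice of surjection. The functor $\widetilde G$ preserves surjections and agrees with $G$ on projectives. Moreover, $B_r\subset\widetilde G(Q_r)$, and $\phi_1,\phi_2$ kill the quotient.

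Now let $z\in\varprojlim\widetilde G(Q_r)$. Then $\phi_1z$ and $\phi_2z$ lie in $\widehat B$, and $\phi_2(\phi_1z)=\phi_1(\phi_2z)$. By the injectivity of $\phi_2$ on $\widehat B/\phi_1\widehat B$, we get $\phi_1z\in\phi_1\widehat B$. Since $\phi_1$ is injective on each $\widetilde G(Q_r)$, this gives $z\in\widehat B$. The transition maps of the system $\widetilde G(Q_r)$ are surjective, so $B_r=\widetilde G(Q_r)$ for every $r$.

A projective $P'$ is a quotient, hence a summand, of $Q_r^{\oplus k}$ for some $r$ and $k$. This proves surjectivity. For every $r'\ge r$, the identity of $P'$ factors through $Q_{r'}^{\oplus k}\to Q_r^{\oplus k}$. So the identity of the kernel of $B\otimes P'\to G(P')$ factors through $K_{r'}^{\oplus k}\to K_r^{\oplus k}$, which is zero for large $r'$. This proves injectivity.
\end{proof}

\subsection{Morita Equivalences}

\begin{theorem}\label{morita}
Let $\Phi:\OO_{c'}\to\OO_c$ be an equivalence such that $KZ\circ\Phi\cong\chi\otimes KZ$ for a one-dimensional representation $\chi$ of the braid group $\pi_1(Y/W)$. Then $\chi$ is an admissible character of $W$, the bimodules $B_\chi$ and $B_{\chi^{-1}}$ give mutually inverse Morita equivalences between $H_{c'}$ and $H_c$, and $\Phi\cong B_\chi\otimes_{H_{c'}}-$.

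Conversely, every pair of mutually inverse Harish-Chandra bimodules induces such an equivalence.
\end{theorem}

\begin{proof}
Fix a wall $Z$, and let $P_Z,P'_Z$ be the polynomials of Theorem \ref{LS} for $c,c'$. Both have degree $m=|W_Z|$, so that theorem gives $P_Z(t)=\chi(T)^mP_Z'(t/\chi(T))$.

The roots of $P_Z$ are the monodromies of the standard modules of $W_Z$. On $\Delta(\tau)$ the Euler field has exponent $-\sum_s\kappa_s\tau(s)$, and the sum of these exponents over $\tau\in\Irr(W_Z)$ is zero. So $P_Z(0)$ does not depend on $c$, and $\chi(T)^m=1$. By \cite{BMR}, $\chi$ factors through $W$. By Lemma \ref{twist}, $\chi$ is admissible for $(c,c')$ and $\chi^{-1}$ is admissible for $(c',c)$.

The functor $KZ$ is fully faithful on projective objects \cite[Theorem 5.16]{GGOR}. This means that $P=P[\delta^{-1}]^{\OO}$ for every projective $P$. So $G\cong\Phi$ on projectives. Theorem \ref{projectives} gives $B_\chi\otimes-\cong\Phi$ on projectives, and hence on all of $\OO_{c'}$ by right exactness. The same holds for $B_{\chi^{-1}}$ and $\Phi^{-1}$.

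Consider the product $J=B_\chi B_{\chi^{-1}}\subset H^\circ=D(Y)\rtimes W$. By Theorem \ref{projectives}, $JP=P$ inside $P[\delta^{-1}]$ for every projective $P\in\OO_c$. In particular, $J$ preserves the submodule $H/H\mathfrak m^r$ of its localization for every $r$. Write an element of $J$ in the decomposition $H^\circ=\C[Y]\otimes\C W\otimes S\h$ and apply it to the generator of this submodule, with $r$ large. We find that its coefficients lie in $\C[\h]$. Thus $J$ is a two-sided ideal of $H$.

This ideal annihilates no simple object of $\OO_c$. So it lies in no primitive ideal, and $J=H$. In the same way $B_{\chi^{-1}}B_\chi=H'$. A Morita context with surjective pairings is a Morita equivalence.

Conversely, if $B$ and $B'$ are mutually inverse Harish-Chandra bimodules, they induce inverse equivalences of the categories $\OO$. Their localizations are invertible bimodules over simple rings, so they are simple. By Proposition \ref{localize}(1) they are $\BB_E$ and $\BB_{E'}$. Then $E\otimes E'$ is one-dimensional, and \eqref{action} gives the compatibility with $KZ$.
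\end{proof}

Write $\tau<_c\tau'$ if $h_c(\tau)-h_c(\tau')\in\mathbb{Q}_{>0}$. Let $\Gamma$ be the group of shifts of the parameter that leave the Hecke parameters unchanged and whose $KZ$ twist \cite{BC} is the identity of $\Irr(W)$. It is a lattice spanning the space of parameters. For a Coxeter group it has finite index in the lattice of integer-valued parameters.

We now use the following theorem: if $c-c'\in\Gamma$ and the orders $<_c$ and $<_{c'}$ coincide, there is an equivalence $\OO_{c'}\to\OO_c$ intertwining the $KZ$ functors. It is due to Rouquier \cite[Theorem 5.5]{Ro} when the Hecke parameters of each hyperplane are distinct, and to Losev \cite[Proposition 4.2]{Lo3} in general. Different normalizations of $KZ$ differ by a character of the braid group, so Theorem \ref{morita} applies.

\begin{corollary}\label{chambers}
Let $W$ be any complex reflection group. If $c-c'\in\Gamma$ and the orders $<_c$ and $<_{c'}$ coincide, then $H_c$ and $H_{c'}$ are Morita equivalent. In particular, the algebras attached to any one coset of $\Gamma$ fall into finitely many Morita equivalence classes.
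\end{corollary}

\section{The Coxeter Group Case}\label{coxeter}

\subsection{Shifts of the Parameter}

\begin{corollary}\label{shift}
For every finite Coxeter group $W$ and every constant real parameter $c>0$, the algebras $H_c$ and $H_{c+1}$ are Morita equivalent.
\end{corollary}

\begin{proof}
Let $e$ and $e_-$ be the idempotents of the trivial and sign characters. The aspherical parameters lie in finitely many affine hyperplanes not passing through the origin \cite[Appendix]{BET}. So for all but finitely many constants, each of $e$ and $e_-$ generates the unit ideal.

Choose a large positive integer $k\in\Gamma$. The isomorphism $eH_{c+k}e\cong e_-H_{c+k+1}e_-$ of \cite{BEG2} shows that $H_{c+k}$ and $H_{c+k+1}$ are Morita equivalent. Each difference $h_c(\tau)-h_c(\tau')$ is $c$ times a fixed integer. So $c$ and $c+k$ define the same order, and so do $c+1$ and $c+k+1$. Now apply Corollary \ref{chambers} twice.
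\end{proof}

\subsection{Counting Simple Bimodules}

When $W$ is a Coxeter group, every simple $\uH$-module $L$ admits a $\Xi$-equivariant structure; see \cite[Theorem 4.2.14]{LS} and the discussion preceding it. Fix one for each $L$, and use it to define the operators $n_L$. Each group $\Xi_Z$ has order 1 or 2. The group $\Xi$ is the semidirect product of the Coxeter group generated by the $\Xi_Z$ with a group of diagram automorphisms \cite[Section 4.1]{LS}.

Call $L$ and $L'$ \emph{linked} if $P_{L,Z}(t)=P_{L',Z}(t)$ when $\Xi_Z=1$, and $P_{L,Z}(t)=P_{L',Z}(\pm t)$ for some sign when $|\Xi_Z|=2$. Let $\Xi_L$ be the normal subgroup generated by those $\Xi_Z$ of order 2 for which $P_{L,Z}$ is not even. These are the reflections whose Hecke parameter in \cite{LS} is different from 1.

\begin{corollary}\label{count}
For a finite Coxeter group, the number of simple Harish-Chandra $H_c$-$H_{c'}$-bimodules is
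$$\sum_{\uW}\ \sum_{L,L'\ \mathrm{linked}}\#\Irr(\Xi/\Xi_L),$$
where $\uW$ runs over the parabolic subgroups up to conjugacy.
\end{corollary}

\begin{proof}
The simple equivariant bimodules are the $\Hom(L',L)\otimes\rho$ with $\rho\in\Irr(\Xi)$. Such a bimodule is admissible exactly when $L$ and $L'$ are linked and each generating reflection of $\Xi_L$ acts on $\rho$ by the unique sign that links them at its wall. These signs are invariant under conjugation. By the structure of $\Xi$, they extend to a character $\varepsilon$ of $\Xi$. The admissible $\rho$ are therefore the twists by $\varepsilon$ of the irreducible representations of $\Xi/\Xi_L$.
\end{proof}

For $W=S_n$ and $c=c'$ with denominator $e>1$, the relevant subgroups are the $S_e^k$. Each has a single $L$, and $\Xi/\Xi_L=S_k$ by \cite[Section 4.3]{LS}. This recovers Simental's count.

\subsection{Types $E$ and $H$ at $c=1/2$}

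Take $c=c'=1/2$. We read the modules $L$ and the Hecke parameters from \cite[Tables 1--6]{LS}.

For each $\uW$, all pairs $L,L'$ are linked. Indeed, the proper parabolic subgroups with more than one $L$ have types $D_4$, $D_4\times A_1$, $D_6$, $E_7$ and $H_3$. After removing common direct factors, each of their corank 1 inclusions is $1\subset A_1$, $A_1\subset A_2$, or one listed in \cite[Table 1]{LS}. In the first two cases the factor concerned has a single simple module. In the last case the Hecke parameter is independent of $L$ by that table, and the constant term of $P_{L,Z}$ is independent of $L$ by \cite[Theorem 4.2.11]{LS}. These two data determine $P_{L,Z}$ up to $t\mapsto-t$.

So a subgroup $\uW$ with $r$ modules $L$ contributes $r^2\cdot\#\Irr(\Xi/\Xi_L)$ simple bimodules. The table lists these contributions. In $E_7$ there are two classes of type $A_1^3$, and a dot marks a subgroup that is absent or contributes nothing.

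\medskip
\begin{center}
\begin{tabular}{l|cccccccccccc|r}
$W$&$1$&$A_1$&$A_1^2$&$A_1^3$&$A_1^4$&$D_4$&$D_4{\times}A_1$&$D_6$&$E_7$&$E_8$&$H_3$&$H_4$&total\\\hline
$E_6$&1&1&2&3&.&12&.&.&.&.&.&.&19\\
$E_7$&1&1&2&$3{+}3$&3&12&8&16&49&.&.&.&98\\
$E_8$&1&1&2&3&5&12&12&32&49&144&.&.&261\\
$H_3$&1&1&1&.&.&.&.&.&.&.&9&.&12\\
$H_4$&1&1&2&.&.&.&.&.&.&.&9&36&49
\end{tabular}
\end{center}

\end{document}
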